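\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SD}{\mathcal D}
\newcommand{\SA}{\mathcal A}
\newcommand{\SP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bi}{\mathbf i}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ds}{\operatorname{ds}}

\begin{document}
\title[The order of fibers of Bedford-McMullen carpets]{The order of fibers and the bi-Lipschitz classification of Bedford-McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rao, Xu and Zhang showed that, outside an exceptional class, the Lipschitz class of a Bedford-McMullen carpet determines its fiber sequence up to a permutation. We show that it also restricts the order of the terms. For carpets without vacant rows, of arbitrary topology, the sequence is determined up to reversal and exchanges $\bu\otimes\bv\mapsto\bv\otimes\bu$. If the number of rows is prime, only reversal remains. For totally disconnected carpets with the vertical separation condition, this invariant is complete for local Lipschitz equivalence. We also classify two families of carpets with vacant rows. In the exceptional class, having the same fiber sequence up to a permutation is neither necessary nor sufficient for Lipschitz equivalence.
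\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Two metric spaces $X$ and $Y$ are \emph{Lipschitz equivalent}, written $X\sim Y$, if there is a bi-Lipschitz bijection between them. We call them \emph{locally Lipschitz equivalent} if some non-empty open subset of $X$ is Lipschitz equivalent to an open subset of $Y$.

The Lipschitz classification of fractals goes back to Cooper and Pignataro \cite{CP} and Falconer and Marsh \cite{FM}. For Bedford-McMullen carpets, most known invariants depend on the numbers of rectangles in the rows, but not on their order. Can the order be recovered? When no row is empty, it can, up to the following ambiguity.

\begin{defi}\textbf{(Conjugate sequences)}
For positive vectors $\bu=(u_b)_{b=0}^{m_1-1}$ and $\bv=(v_c)_{c=0}^{m_2-1}$, let $\bu\otimes\bv$ be the vector of length $m_1m_2$ whose entry at position $m_2b+c$ is $u_bv_c$. The passage from $\bu\otimes\bv$ to $\bv\otimes\bu$ is called a \emph{rotation}. Two positive vectors are \emph{conjugate} if finitely many rotations and reversals carry one to the other. A vector is \emph{indecomposable} if it is not of the form $\bu\otimes\bv$ with $m_1,m_2\ge2$.
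\end{defi}

\begin{remark}
A rotation writes the vector row by row into a matrix of rank one and reads it column by column. So it is a very special permutation. An indecomposable vector is conjugate only to itself and its reversal, and every vector of prime length is indecomposable.
\end{remark}

Fix integers $n>m\ge2$ and put $\sigma=\log m/\log n$. Let $\SD\subset\{0,\dots,n-1\}\times\{0,\dots,m-1\}$ have $N\ge2$ elements. The \emph{Bedford-McMullen carpet} (BM-carpet) $E=K(n,m,\SD)$ is the attractor of the maps $S_d(z)=\operatorname{diag}(n^{-1},m^{-1})(z+d)$, $d\in\SD$; see \cite{Bed,Mc}. Its \emph{uniform Bernoulli measure} $\mu_E$ is the self-affine measure with equal weights. Its \emph{fiber sequence} is
$$\ba=(a_j)_{j=0}^{m-1},\qquad a_j=\#\{i;\ (i,j)\in\SD\}.$$
Row $j$ is \emph{vacant} if $a_j=0$ and \emph{full} if $a_j=n$. Throughout, $F=K(n,m,\SD')$ is a second BM-carpet, and primes refer to $F$.

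The \emph{row sequence} of a coding $((x_i,y_i))_{i\ge1}\in\SD^\infty$ is $(y_i)_{i\geq1}$. The carpet satisfies the \emph{vertical separation condition} (VSC) if no point has two codings with different row sequences. We say that $E$ has \emph{separated rows} if $a_0a_{m-1}=0$, or if $a_ja_{j+1}=0$ for all $j$. By Li, Wei and Wen \cite{LWW}, $\mu_E$ is doubling if and only if $E$ has separated rows or $a_0=a_{m-1}$.

We recall the known results. Let $a_1^*>\dots>a_r^*$ be the distinct non-zero terms of $\ba$, with multiplicities $M_1,\dots,M_r$. Define $b_i^*$, $M_i'$ and $r'$ likewise for $\ba'$. By Rao, Yang and Zhang \cite{RYZ} and Huang, Rao, Wen and Xu \cite{HRWX} (see also \cite{BK}), $E\sim F$ implies that $\mu_E$ and $\mu_F$ have the same multifractal spectrum. This means that for some $\lambda>0$,
\begin{equation}\label{eq:spec}
r=r',\qquad M_i'=\lambda M_i,\qquad a_i^*=\lambda^{1/\sigma}b_i^*\qquad(1\le i\le r).
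\end{equation}
Here $\lambda=1$ exactly when $\ba'$ is a permutation of $\ba$.

Let $\mathcal M_{t,v,d}$ be the class of totally disconnected carpets with a vacant row and a doubling measure $\mu_E$. In this class $\lambda=1$ when $\sigma\notin\Q$, by \cite{RYZ}. Rao, Xu and Zhang \cite[Theorem 1.4]{RXZ} proved that $\lambda=1$ when $\mu_E$ and $\mu_F$ are not doubling, and that the pair $\{a_0,a_{m-1}\}$ is then also invariant. They concluded \cite[Theorem 1.5]{RXZ} that $\ba'$ is a permutation of $\ba$ outside the \emph{exceptional class}, which is $\mathcal M_{t,v,d}$ with $\sigma\in\Q$ (but see Remark \ref{rem:product}).

In the other direction, Li, Li and Miao \cite{LLM} showed that totally disconnected carpets with the VSC and the same fiber sequence are equivalent. Yang and Zhang \cite{YZ} classified the carpets in $\mathcal M_{t,v,d}$ with $r=1$.

Our main result replaces permutations by conjugacy. It needs no assumption on connectedness, separation, doubling or $\sigma$.

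\begin{thm}\label{thm:main}
Let $E$ and $F$ be BM-carpets without vacant rows. If they are locally Lipschitz equivalent, then $\ba$ and $\ba'$ are conjugate. In particular, if $m$ is prime, or more generally if $\ba$ is indecomposable, then $\ba'$ is $\ba$ or its reversal.

If $\ba$ is not constant, the absence of vacant rows need only be assumed for $E$.
\end{thm}

The next theorem shows that conjugacy is exactly the right relation.

\begin{thm}\label{thm:converse}
Let $E$ and $F$ be totally disconnected BM-carpets without vacant rows which satisfy the VSC.

(i) They are locally Lipschitz equivalent if and only if $\ba$ and $\ba'$ are conjugate.

(ii) If $\ba$ is indecomposable, or if $\gcd(a_0,\dots,a_{m-1})>1$, then $E\sim F$ if and only if $\ba$ and $\ba'$ are conjugate.

(iii) The hypothesis in (ii) cannot be dropped: if $\ba=(1,3,2,6)$ and $\ba'=(1,2,3,6)$, then $E$ and $F$ are locally Lipschitz equivalent but $E\not\sim F$.
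\end{thm}

\begin{example}
Suppose all $a_j\le n-1$ and $a_0+a_{m-1}\le n-1$. Then $\ba$ is the fiber sequence of a totally disconnected carpet with the VSC: leave the last column empty, and use disjoint sets of columns in rows $0$ and $m-1$. Two such carpets with sequences $(2,6,4,12)$ and $(2,4,6,12)$ are equivalent. On the other hand, carpets with sequences $(1,2,3,4)$ and $(1,3,2,4)$ are never equivalent, even locally.
\end{example}

We turn to carpets with vacant rows. If the rows are separated, their order plays no role, and the necessary conditions of \cite{RYZ} are sufficient.

\begin{thm}\label{thm:separated}
Let $E$ and $F$ be totally disconnected BM-carpets with separated rows. If $\sigma\in\Q$, then $E\sim F$ if and only if \eqref{eq:spec} holds. If $\sigma\notin\Q$, then $E\sim F$ if and only if $\ba'$ is a permutation of $\ba$.
\end{thm}

\begin{remark}
The point of Theorem \ref{thm:separated} is the case $\lambda\ne1$, $r\geq 2$. For instance, when $(n,m)=(25,5)$, carpets with sequences $(4,8,0,0,0)$ and $(1,1,2,2,0)$ are equivalent. A vacant row can always be placed on top, which separates the rows. Together with \cite{RXZ}, this settles the unordered problem. Two different multisets of size $m$ occur as the fibers of equivalent totally disconnected carpets if and only if $\sigma\in\Q$, both contain $0$, neither contains $n$, and \eqref{eq:spec} holds.
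\end{remark}

When rows touch, the order matters again. Call $\ba$ \emph{independent} if the ratios $a_i^*/a_1^*$, $2\le i\le r$, are multiplicatively independent. This holds, for example, if each $a_i^*$ is a prime or $1$. A \emph{block} of $\ba$ is a maximal string of consecutive non-zero terms.

\begin{thm}\label{thm:blocks}
Let $E$ be a totally disconnected BM-carpet which has a vacant row and whose rows are not separated. Assume that $\ba$ is independent and that its non-zero terms are pairwise distinct. If $E\sim F$ then, after reversing $\ba'$ if necessary, $a_0'=a_0$, $a'_{m-1}=a_{m-1}$, and $\ba'$ has the same blocks as $\ba$. The converse holds if $E$ and $F$ satisfy the VSC.
\end{thm}

\begin{thm}\label{thm:doubling}
Let $E,F\in\mathcal M_{t,v,d}$, let $\ba$ be independent, and let $\ba'$ be a permutation of $\ba$. Suppose that $a_0=a_{m-1}$ and that $a_0,a_j,a_{j+1}$ are three distinct non-zero numbers for some $j$. If $E\sim F$, then $a'_0=a'_{m-1}=a_0$, and the numbers $a_j$ and $a_{j+1}$ occur next to each other in $\ba'$.
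\end{thm}

\begin{example}
When $(n,m)=(36,6)$, carpets with sequences $(1,0,2,3,0,1)$ and $(1,2,3,1,0,0)$ lie in the exceptional class and are not equivalent. So the classification in \cite{YZ} does not extend to all of $\mathcal M_{t,v,d}$.
\end{example}

\begin{remark}\label{rem:product}
The proof of \cite[Theorem 1.5]{RXZ} uses that having a vacant row is a Lipschitz invariant. This is known for totally disconnected carpets \cite{MXX}, and Theorem \ref{thm:main} gives it whenever $r\ge2$. It fails for certain products, which have to be excluded from that theorem. For $(n,m)=(16,4)$, the digit sets $\{0,2,8,10\}\times\{0,1,2,3\}$ and $\{0,\dots,15\}\times\{0,2\}$ generate isometric carpets $C\times[0,1]$ and $[0,1]\times C$. Their fiber sequences are $(4,4,4,4)$ and $(16,0,16,0)$.
\end{remark}

\begin{remark}
We do not obtain a classification of all BM-carpets. Even for totally disconnected carpets with the VSC, two problems remain: global equivalence for decomposable sequences with greatest common divisor $1$, and the general case of touching rows in the presence of a vacant row.
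\end{remark}

Several ideas come from earlier work. Blow-ups of carpets were used to study affine maps by Algom and Hochman \cite{AH} and by Hu, Ruan and Xiao \cite{HRX}. Section \ref{sec:main} is in the spirit of Hochman's rigidity theorem for $\times m$-invariant measures \cite{Ho}, although our argument is elementary. Local measure preservation by bi-Lipschitz maps was discovered in \cite{CP,FM} and adapted to carpets in \cite{RYZ}. The obstruction in Section \ref{sec:vacant} is modelled on one found by Ruan, Wang and Xi \cite{RWX} for self-similar subsets of the line.

Section \ref{sec:measure} contains two measure estimates. In Section \ref{sec:affine} we extract an affine map of the line from a bi-Lipschitz map, and in Section \ref{sec:main} we prove Theorem \ref{thm:main}. Theorems \ref{thm:converse} and \ref{thm:separated} are proved in Section \ref{sec:model}, and Theorems \ref{thm:blocks} and \ref{thm:doubling} in Section \ref{sec:vacant}.

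\section{\textbf{Estimates of measures}}\label{sec:measure}

We use the maximum norm on the plane, and $B(z,r)$ is a closed ball. The \emph{height} of a point is its second coordinate. We write $A\asymp B$ if $A/B$ lies between two positive constants. The letter $L$ denotes a bi-Lipschitz constant of the map under discussion.

Let $\pi:\SD^\infty\to E$ be the coding map, $s$ the number of non-vacant rows, and $\ell(k)=\lfloor k/\sigma\rfloor$. For $\bi\in\SD^k$, the set $S_\bi(E)$ is a \emph{cylinder} of rank $k$. Distinct cylinders of the same rank meet in a $\mu_E$-null set \cite{RYZ}. The \emph{approximate square} $Q_k(\omega)$ consists of the codings which share the first $k$ digits and the first $\ell(k)$ rows with $\omega$. In metric statements we identify it with its image under $\pi$.

For a word of rows $w=y_1\dots y_k$, let $I_w$ be the corresponding closed $m$-adic interval of rank $k$, and put $a(w)=a_{y_1}\cdots a_{y_k}$. Let $\nu_E$ be the projection of $\mu_E$ to the vertical axis. If $s\ge2$, then $\nu_E$ has no atoms, and its restriction to $I_w$ is $a(w)N^{-k}$ times an affine copy of $\nu_E$. We abbreviate $\nu([y-r,y+r])$ to $\nu[y;r]$.

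The first lemma is a local form of a theorem in \cite{RYZ,HRWX}, and we follow the counting argument of \cite{RYZ}.

\begin{lemma}\label{lem:equiv}
Let $f:U\to U'$ be a bi-Lipschitz bijection between non-empty relatively open subsets of $E$ and $F$. Then $\dim_BE=\dim_BF$, and $\mu_F(f(A))\asymp\mu_E(A)$ for Borel sets $A\subset U$.
\end{lemma}

\begin{proof}
Let $\gamma=\log_n(Ns^{1/\sigma-1})$, and let $N_\delta(A)$ be the least number of $\delta$-balls covering $A$. A cylinder of rank $k$ consists of $N^{h-k}s^{\ell(h)-h}\asymp N^{-k}n^{h\gamma}$ approximate squares of rank $h\ge k$. Hence, if $A$ is a finite union of cylinders, then $\delta^\gamma N_\delta(A)\asymp\mu_E(A)$ for small $\delta$, with constants independent of $A$. In particular every non-empty open subset of $E$ has box dimension $\gamma$, so $\gamma=\gamma'$.

Let $V\subset U$ be open and let $A'\subset f(V)$ be a finite union of cylinders of $F$. The compact set $f^{-1}(A')$ lies in a finite union $A\subset V$ of cylinders. For small $\delta$,
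$$\mu_F(A')\le C\delta^\gamma N_\delta(A')\le C'\delta^\gamma N_\delta(A)\le C''\mu_E(V).$$
Such sets $A'$ exhaust $f(V)$. Outer regularity and symmetry finish the proof.
\end{proof}

For $0<r<1$, define $k(r)$ by $n^{-k(r)}\le r<n^{-k(r)+1}$.

\begin{lemma}\label{lem:ball}
Let $s\ge2$ and let $z\in E$ have height $y$. If $[y-r,y+r]$ lies in the interior of $I_w$ with $|w|=k(r)$, then
$$\frac{\nu_E[y;r]}{a(w)}\le\mu_E(B(z,r))\le(2n+2)\frac{\nu_E[y;r]}{a(w)}.$$
\end{lemma}

\begin{proof}
There are $a(w)$ cylinders with row word $w$. They occupy distinct columns of width $n^{-k(r)}$, and each has mass $\nu_E[y;r]/a(w)$ at heights in $[y-r,y+r]$. The ball contains this part of one of them and meets at most $2n+2$ of them.
\end{proof}

\section{\textbf{Reduction to an affine map}}\label{sec:affine}

\begin{lemma}\label{lem:affine}
Suppose that $E$ has no vacant rows, that $\ba$ is not constant, and that $E$ and $F$ are locally Lipschitz equivalent. Then there are a non-degenerate interval $J\subset[0,1]$ and a non-constant affine map $A:J\to[0,1]$ such that
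$$\nu_F(A(B))\asymp\nu_E(B)\qquad\text{for Borel sets }B\subset J.$$
In particular, $F$ has no vacant rows.
\end{lemma}

\begin{proof}
Let $f:U\to U'$ be as in Lemma \ref{lem:equiv}. Since $N>m$, we have $\dim_BF=\dim_BE>1$, so $s'\ge2$. Choose $z'\in U'$ whose row sequence ends with $(jj')^\infty$, where $j\ne j'$. Its height $\eta$ is rational and not $m$-adic, so for some $c>0$,
\begin{equation}\label{eq:eta}
\operatorname{dist}(\eta,m^{-k}\Z)\ge cm^{-k}\qquad(k\ge1).
\end{equation}
Let $\omega$ be a coding of $f^{-1}(z')$.

\medskip
\textit{Step 1. We find cylinders on which $f$ is almost affine.}

For each $y\in[0,1]$ fix a point $e(y)\in E$ of height $y$. For $\bi\in\SD^k$ with $S_\bi(E)\subset U$, put
$$g_\bi(y)=m^k\big(f(S_\bi e(y))-f(S_\bi e(0))\big).$$
Then $|g_\bi(y)-g_\bi(\tilde y)|\le L(|y-\tilde y|+(m/n)^k)$. By the Arzel\`a--Ascoli argument, a subsequence of $g_{\omega|_k}$ converges uniformly to a Lipschitz curve $g$. Let $y_0\in(0,1)$ be a point where $g$ has a derivative $v=(v_1,v_2)$.

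For $h\ge1$, choose $k_h\ge h^2$ in the subsequence such that $\|g_{\omega|_{k_h}}-g\|_\infty\le m^{-2h}$ and $(m/n)^{k_h}\le m^{-2h}$. Let $\bi_h$ be $\omega|_{k_h}$ followed by $h$ digits whose row word $w$ satisfies $y_0\in I_w$. Put $K_h=k_h+h$. If $T$ is the increasing affine map of $[0,1]$ onto $I_w$, then
$$g_{\bi_h}(y)=m^h\big(g(Ty)-g(T0)\big)+O(m^{-h}).$$
So $g_{\bi_h}(y)\to yv$ uniformly. Let $\eta_h(y)$ be the height of $f(S_{\bi_h}e(y))$. Passing to a subsequence, we obtain integers $p_h$ and a real number $b$ such that, uniformly in $y$,
\begin{equation}\label{eq:straight}
m^{K_h}\eta_h(y)=p_h+A(y)+o(1),\qquad A(y)=v_2y+b.
\end{equation}

\medskip
\textit{Step 2. We compare the measures of balls.}

Fix a small $\rho>0$, and put $r=\rho m^{-K_h}$ and $z=S_{\bi_h}e(y)$ with $y\in[1/4,3/4]$. For large $h$,
$$f(B(z,r/L))\subset B(f(z),r)\subset f(B(z,Lr)),$$
where the balls are taken in $U$ and $U'$. We have $k(r)=\sigma K_h+O_\rho(1)$, so $k_h-k(r)\to\infty$.

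Thus Lemma \ref{lem:ball} applies to the two balls in $E$, with prefixes of the row word of $\bi_h$. Since $|\eta_h(y)-\eta|\le Lm^{-k_h}$, \eqref{eq:eta} shows that it also applies to the ball in $F$, with a prefix of the expansion of $\eta$. None of these words depends on $y$, and changing $r$ by a bounded factor changes their lengths by a bounded amount. By Lemma \ref{lem:equiv},
$$C^{-1}\nu_E[y;\rho/L]\le\theta_h(\rho)\,\nu_F[\eta_h(y);\rho m^{-K_h}]\le C\nu_E[y;L\rho].$$
Here $C$ is independent of $\rho,h,y$, the number $\theta_h(\rho)>0$ is independent of $y$, and $\theta_h(2\rho)\asymp\theta_h(\rho)$.

Apply this with $\rho/2$ and $2\rho$, and take $h$ so large that the error in \eqref{eq:straight} is less than $\rho/2$. After enlarging $C$, we get for all $y\in[1/4,3/4]$
\begin{equation}\label{eq:compare}
\begin{split}
C^{-1}\nu_E[y;\rho/(2L)]&\le\theta_h(\rho)\,\nu_F\big[m^{-K_h}(p_h+A(y));\rho m^{-K_h}\big]\\
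&\le C\nu_E[y;2L\rho].
\end{split}
\end{equation}

\medskip
\textit{Step 3. Conclusion.}

Suppose $v_2=0$. Then the middle term of \eqref{eq:compare} does not depend on $y$. Averaging the upper bound over $y$ shows that this term is $O(\rho)$. Hence $\nu_E[y;\rho]=O(\rho)$ on $[1/4,3/4]$. This is impossible, since $\nu_E(I_{wj^k})=\nu_E(I_w)(a_j/N)^k$ and $\max_ja_j/N>1/m$. So $v_2\ne0$.

After moving an integer from $b$ to $p_h$, we can choose a non-degenerate closed interval $J\subset[1/4,3/4]$ with $A(J)\subset(0,1)$. On $m^{-K_h}[p_h,p_h+1]$ the measure $\nu_F$ is a multiple of a copy of $\nu_F$. So for every small $\rho$ there is $\theta(\rho)>0$ with
$$C^{-1}\nu_E[y;\rho/(2L)]\le\theta(\rho)\,\nu_F[A(y);\rho]\le C\nu_E[y;2L\rho]\qquad(y\in J).$$
In particular $A(J)$ lies in the support of $\nu_F$, so $F$ has no vacant rows.

Integrate over an interval $J'\subset J$ and divide by $\rho$. As $\rho\to0$, the outer terms tend to fixed multiples of $\nu_E(J')$, while
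$$\rho^{-1}\int_{J'}\nu_F[A(y);\rho]\,dy\longrightarrow 2|v_2|^{-1}\nu_F(A(J')).$$
Taking $J'=J$ shows that $\theta(\rho)$ stays bounded away from $0$ and $\infty$. Hence $\nu_F(A(J'))\asymp\nu_E(J')$ for all intervals $J'\subset J$, and therefore for all Borel sets.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:main}}}\label{sec:main}

In this section $\bp$ and $\bp'$ are positive probability vectors of length $m$, and $\nu,\nu'$ are the corresponding $m$-adic Bernoulli measures on $[0,1]$. Intervals are non-degenerate. A map $T:J\to[0,1]$ is \emph{proportional} for $\nu$ on $J$ if $\nu(T(B))=c\,\nu(B)$ for some $c>0$ and all Borel sets $B\subset J$. A translation by an element of $m^{-k}\Z$ is proportional on each $m$-adic interval of rank at least $k$ whose image lies in $[0,1]$.

\begin{lemma}\label{lem:translation}
Suppose that $\bp$ is not constant.

(i) As $I$ and $I+m^{-k}$ run over the adjacent intervals of rank $k$ inside one interval of rank $k-2$, the ratio $\nu(I+m^{-k})/\nu(I)$ is not constant.

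(ii) If the translation by $\tau$ is proportional for $\nu$ on some interval, then $\tau\in\Z[1/m]$.
\end{lemma}

\begin{proof}
(i) The ratios include all $p_{j+1}/p_j$, and also $p_1/p_{m-1}$, which comes from the words $0(m-1)$ and $10$. If they all equal $\theta$, then $p_j=p_0\theta^j$ and $\theta^{m-1}=1$. So $\bp$ is constant.

(ii) Suppose the translation is proportional on $J$ with constant $c$, and $\tau\notin\Z[1/m]$. Choose an interval $I^*\subset J+\tau$ of some rank $k-2$, and let $\theta\in(0,1)$ be the fractional part of $m^k\tau$. For adjacent intervals $I'$ and $I''=I'+m^{-k}$ of rank $k$ in $I^*$, there is an interval $I\subset J$ of rank $k$ with $I+\tau\subset I'\cup I''$. Comparing the two parts of $I+\tau$ gives
$$c\,\nu(I)\nu([0,1-\theta])=\nu(I')\nu([\theta,1]),\qquad c\,\nu(I)\nu([1-\theta,1])=\nu(I'')\nu([0,\theta]).$$
So $\nu(I'')/\nu(I')$ does not depend on $I'$, contrary to (i).
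\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $\bp$ is not constant. If $A(y)=\alpha y+\beta$, $\alpha\ne0$, maps an interval $J\subset[0,1]$ into $[0,1]$ and $\nu'(A(B))\asymp\nu(B)$ for Borel sets $B\subset J$, then $\bp$ and $\bp'$ are conjugate.
\end{lemma}

\begin{proof}
Reversing $\bp'$ reflects $\nu'$, so we may assume $\alpha>0$.

\medskip
\textit{Step 1. We may assume that $\nu'(A(B))=c\,\nu(B)$ for $B\subset J$.}

Let $\phi$ be the density of $\nu'\circ A$ with respect to $\nu$. By the martingale convergence theorem, there is $y_0$ in the interior of $J$ such that $\phi(y_0)>0$ and the $\nu$-mean of $|\phi-\phi(y_0)|$ over the rank $k$ interval $I_k\ni y_0$ tends to $0$. Let $T_k$ be the increasing affine map of $[0,1]$ onto $I_k$. Along a subsequence,
$$m^kA(T_ky)=q_k+\alpha y+\beta_k,\qquad q_k\in\Z,\quad\beta_k\to\beta^*.$$
After shifting all $\beta_k$ by a common integer, choose a closed interval $J^*\subset[0,1]$ with $\alpha J^*+\beta^*\subset(0,1)$. By self-similarity there are $c_k>0$ such that $c_k\nu'(\alpha J'+\beta_k)\to\nu(J')$ for every interval $J'\subset J^*$. As $\nu'$ has full support and no atoms, $c_k$ has a finite positive limit. Replace $(\beta,J)$ by $(\beta^*,J^*)$.

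\medskip
\textit{Step 2. The slope $\alpha$ is a unit of $\Z[1/m]$, and $A$ sends some interior $m$-adic point of $J$ to an $m$-adic point.}

The vector $\bp'$ is not constant, since otherwise $\nu$ would be a multiple of Lebesgue measure on $J$, contrary to Lemma \ref{lem:translation}(i). By that statement, for large $k$ there is $b\in m^{-k}\Z$ with $[b-m^{-k},b+2m^{-k}]\subset J$ such that the translation by $m^{-k}$ is proportional on each side of $b$, with different constants. Hence the translation by $\alpha m^{-k}$ is proportional for $\nu'$ on each side of $A(b)$, with different constants.

Lemma \ref{lem:translation}(ii) gives $\alpha\in\Z[1/m]$, and by symmetry $\alpha^{-1}\in\Z[1/m]$. The translation by $\alpha m^{-k}$ is therefore proportional on all $m$-adic intervals of high rank near $A(b)$. So $A(b)$ is not interior to such an interval, that is, $A(b)$ is $m$-adic.

\medskip
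\textit{Step 3. Periods.}

Small right neighborhoods of $b$ and $A(b)$ carry copies of $\nu$ and $\nu'$ near $0$. Thus $\nu'(\alpha B)=c'\nu(B)$ for all $B$ in a neighborhood of $0$. Comparing $B$ with $B/m$ gives $p_0=p_0'$. Extend both measures to $[0,\infty)$ by the rules $\nu(B/m)=p_0\nu(B)$ and $\nu'(B/m)=p_0\nu'(B)$. Then $\nu'(\alpha B)=c'\nu(B)$ for all Borel sets $B\subset[0,\infty)$.

Call the intervals $[i\delta,(i+1)\delta]$, $i\ge0$, the $\delta$-\emph{cells}. Call $\delta>0$ a \emph{period} if the restrictions of $\nu$ to all $\delta$-cells are proportional after translation. Both $1$ and $\alpha^{-1}$ are periods, and the set of periods is invariant under multiplication by $m^{\pm1}$.

If two integers $\delta_1,\delta_2$ are periods, so is $\delta=\gcd(\delta_1,\delta_2)$. Indeed, $\delta=k_1\delta_1-k_2\delta_2$ with integers $k_1,k_2\ge0$, and the translations by $k_1\delta_1$ and $-k_2\delta_2$ carry $\delta$-cells proportionally to $\delta$-cells.

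For a period $\delta$, let $\bp(\delta)$ be the probability vector proportional to the masses of the first $m$ $\delta$-cells. Then
$$\bp(m\delta)=\bp(\delta),\qquad\bp(1)=\bp,\qquad\bp(\alpha^{-1})=\bp'.$$
Suppose that $m=m_1m_2$ and that $\delta$ and $m_2\delta$ are periods. Let $\bv$ list the masses of the first $m_2$ $\delta$-cells, and let $\bu$ list those of the first $m_1$ $(m_2\delta)$-cells. Since $m_2\delta$ is a period, $\bp(\delta)$ is proportional to $\bu\otimes\bv$. Since $m\delta$ is a period, and the masses of the first $m_2$ $(m\delta)$-cells are proportional to $\bv$, the vector $\bp(m_2\delta)$ is proportional to $\bv\otimes\bu$. So $\bp(m_2\delta)$ is a rotation of $\bp(\delta)$.

By Step 2, for large $K$ the period $\delta^*=m^K/\alpha$ is an integer dividing a power of $m$. The periods $\delta_i=\gcd(\delta^*,m^i)$, $i\geq0$, start at $1$ and eventually equal $\delta^*$, and each $\delta_{i+1}/\delta_i$ divides $m$. Thus finitely many rotations lead from $\bp$ to $\bp(\delta^*)=\bp'$.
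\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
The last assertion is part of Lemma \ref{lem:affine}. So let $s=s'=m$. Equality of the box dimensions gives $N=N'$. If $\ba$ and $\ba'$ are both constant, they are equal. Otherwise we may assume that $\ba$ is not constant, and Lemmas \ref{lem:affine} and \ref{lem:rigid} show that $\ba/N$ and $\ba'/N$ are conjugate.
\end{proof}

\section{\textbf{Proofs of Theorems \ref{thm:converse} and \ref{thm:separated}}}\label{sec:model}

\subsection{A symbolic model}
Let $\Sigma_\ba$ be the space of sequences $\omega=((x_i,y_i))_{i\ge1}$ of integer pairs with $0\le y_i<m$ and $1\le x_i\le a_{y_i}$. Put $y(\omega)=\sum_i y_im^{-i}$, and use the metric
$$\max\big\{n^{-|\omega\wedge\tilde\omega|},\ |y(\omega)-y(\tilde\omega)|\big\},$$
where $\omega\wedge\tilde\omega$ is the longest common prefix. The next lemma is essentially the theorem of \cite{LLM} and its symbolic form due to Yang and Zhang (see \cite[Section 1]{RXZ}). We prove the version we need. Note that a totally disconnected carpet has no full row.

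\begin{lemma}\label{lem:model}
If $E$ has no full row and satisfies the VSC, then $E\sim\Sigma_\ba$.
\end{lemma}

\begin{proof}
There is $c\in(0,1)$ such that two points whose row sequences first differ at position $k$ are at least $cn^{-k}$ apart. Indeed, undoing the first $k-1$ maps of one point sends the two points into $S_d(E)$ and $S_{d'}(E)+(e,0)$, where $d,d'$ lie in different rows and $e\in\Z$. For $|e|\ge2$ these sets are at least $1$ apart. For the finitely many triples with $|e|\le1$ that occur, they are disjoint compact sets by the VSC.

Fix a row word $w$ of length $k$. A \emph{run} is a maximal family of cylinders with row word $w$ in consecutive columns. As no row is full, a run has at most $2n$ members. Distinct runs are at least $n^{-k}$ apart. We construct bijections $\varphi_w$ from the cylinders with row word $w$ to the words of $\Sigma_\ba$ with row word $w$, such that for each non-vacant row $j$:

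(a) $\varphi_{wj}$ maps the children in row $j$ of the members of a run $R$ onto the children in row $j$ of the words in $\varphi_w(R)$;

(b) $\varphi_{wj}$ maps each run into the children of a single word.

Let $C_1,\dots,C_q$ be a run for $w$, listed from left to right. The \emph{head} of $C_i$ is the set of its children in row $j$ to the left of the first empty column of that row. Send the children of $C_i$ outside its head, together with the head of $C_{i+1}$ (indices modulo $q$), bijectively to the $a_j$ children of $\varphi_w(C_i)$. This gives (a). It gives (b) because no run crosses an empty column.

For $z\in E$, let $R_k$ be the run containing the rank $k$ cylinder of a coding of $z$. By the VSC it does not depend on the coding. By (b), the words in $\varphi(R_{k+1})$ have a common prefix $\xi_k$ of length $k$. By (a), $\xi_k\in\varphi(R_k)$. So the words $\xi_k$ are nested and define a point $\Phi(z)\in\Sigma_\ba$ of the same height as $z$.

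The map $\Phi$ is onto: for $\xi\in\Sigma_\ba$, the runs containing $\varphi^{-1}(\xi|_k)$ are nested by (a), and they shrink to a preimage of $\xi$. If $|z-\tilde z|<cn^{-k-1}$, then $R_{k+1}=\tilde R_{k+1}$, so $\xi_k=\tilde\xi_k$. Conversely, if $\xi_k=\tilde\xi_k$, then $R_k=\tilde R_k$, so the first coordinates differ by at most $2n^{1-k}$. Hence $\Phi$ is bi-Lipschitz.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:converse}(i) and (ii)}]
Necessity is Theorem \ref{thm:main}. For sufficiency we use Lemma \ref{lem:model}. Reversing $\ba$ gives an isometric model.

Suppose $\ba=\bu\otimes\bv$ and $\ba'=\bv\otimes\bu$. Rescaling $\bv$ to a primitive integer vector makes $\bu$ integral too. A letter of $\Sigma_\ba$ can then be identified with a pair $\xi\zeta$ of letters of $\Sigma_\bu$ and $\Sigma_\bv$. Fix the first half-letter $\xi_1$, in row $b$, and consider the map
$$\xi_1\zeta_1\xi_2\zeta_2\dots\longmapsto\zeta_1\xi_2\zeta_2\xi_3\dots.$$
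It is a bijection from a clopen subset of $\Sigma_\ba$ onto $\Sigma_{\ba'}$. It changes lengths of common prefixes by at most $1$, and it acts on heights by $y\mapsto m_1y-b$. So it is bi-Lipschitz. It follows that, for any conjugate sequences, $\Sigma_\ba$ is equivalent to a disjoint union $k\Sigma_{\ba'}$ of finitely many copies of $\Sigma_{\ba'}$. This proves (i). Part (ii) for indecomposable $\ba$ needs only reversal.

Now let $g=\gcd(a_0,\dots,a_{m-1})>1$, and give $C_g=\{1,\dots,g\}^\infty$ the metric $n^{-|x\wedge\tilde x|}$. Splitting each $x_i$ into two coordinates shows that $\Sigma_{\ba'}$ is isometric to $C_g\times\Sigma_{\ba'/g}$ with the maximum metric. So it suffices to recall why $kC_g\sim C_g$.

The complement of a point of $C_g$ is a disjoint union of cylinders $B_1,B_2,\dots$, with $g-1$ of each rank, listed by rank. The diameter of $B_i$, its distance to the point, and its distance to each later piece are all comparable to $n^{-i/(g-1)}$. The same description fits $kC_g$ if the $k-1$ extra copies are put first in the list. Mapping the $i$-th piece onto the $i$-th piece by a similarity gives the equivalence.
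\end{proof}

\subsection{Local but not global equivalence}
The obstruction is the number of cylinders modulo $N-1$, which is familiar from the Higman--Thompson groups.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:converse}(iii)}]
We have $\ba=(1,2)\otimes(1,3)$ and $\ba'=(1,3)\otimes(1,2)$, so local equivalence follows from (i). Write $\Sigma,\Sigma'$ for the two models, and suppose that $f:\Sigma\to\Sigma'$ is a bi-Lipschitz bijection.

If $V$ is a finite disjoint union of cylinders, let $[V]\in\Z/11\Z$ be their number. This is well defined because each cylinder has $12$ children. We claim that $[f(C)]=3$ for every cylinder $C$ of sufficiently large rank $K$. This gives the contradiction $1=[\Sigma']=3\cdot12^K=3$.

\medskip
\textit{Step 1. A limit map.}

Two points of a rank $K$ cylinder are joined by a chain with steps at most $n^{-K}$, while distinct such cylinders are at least $n^{1-K}$ apart. So there is an integer $\kappa$ such that $f$ and $f^{-1}$ map each cylinder of rank $K+\kappa$ into one of rank $K$.

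Suppose the claim fails for cylinders $C_K$ with $K\to\infty$. Delete the first $K$ letters in $C_K$ and the first $K-\kappa$ letters in $f(C_K)$. Along a subsequence we get bijections $f_K:\Sigma\to V$, where $V\subset\Sigma'$ is a fixed union of cylinders of rank $2\kappa$ with $[V]\ne3$. Both $f_K$ and $f_K^{-1}$ map cylinders of rank $i+2\kappa$ into cylinders of rank $i$. They also distort differences of heights by at most a bounded factor and an additive error $O((4/n)^K)$. So, along a further subsequence, $y(f_K\omega)\to h(y(\omega))$ uniformly, where $h:[0,1]\to y(V)$ is a bi-Lipschitz bijection.

\medskip
\textit{Step 2. The map $h$ preserves multiplicities.}

For $i\ge2\kappa$, let $M_i(y)$ and $M'_i(y)$ count the rank $i$ cylinders of $\Sigma$ and of $V$ which contain a point of height $y$. If neither $y$ nor $h(y)$ is dyadic, then
\begin{equation}\label{eq:mult}
M_i(y)\le M'_{i+2\kappa}(h(y)),\qquad M_i'(h(y))\le M_{i+2\kappa}(y).
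\end{equation}
To see the first inequality, pick a point of height $y$ in each of the $M_i(y)$ cylinders. For large $K$, their images lie in distinct cylinders of rank $i+2\kappa$ over $h(y)$. The second inequality is symmetric.

For dyadic $p\in[0,1)$, let $M(p)$ and $M'(p)$ count the points of $\Sigma$ and of $V$ whose row sequence is the terminating expansion of $p$. Let $y$ decrease to $p$ in \eqref{eq:mult}, and then let $i\to\infty$. A non-zero digit at least doubles the count, while the digit $0$ leaves it unchanged. So the expansion of $h(p)$, on the side from which it is approached, must terminate. Thus $h$ is increasing, $h(p)$ is dyadic, and
\begin{equation}\label{eq:M}
M'(h(p))=M(p).
\end{equation}
In the same way, $h^{-1}$ preserves dyadic points.

A binary digit $1$ of $p$ contributes to $M(p)$ the factor $2$ at an odd position and the factor $3$ at an even position. For $M'$, beyond position $4\kappa$, the two factors are interchanged. Let $\ds(p)$ be the binary digit sum, and count prime factors in \eqref{eq:M}. We find that $[0,1)$ splits into finitely many half-open \emph{pieces} with dyadic endpoints, on each of which $\ds\circ h-\ds$ is constant.

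\medskip
\textit{Step 3. The map $h$ is piecewise affine.}

Call a half-open dyadic interval \emph{good} if it lies in one piece and $h$ maps it onto a dyadic interval. The midpoint of a dyadic interval with left endpoint $p$ is its largest point with digit sum $\ds(p)+1$. So $h$ preserves the midpoint of a good interval, and both halves are good.

The points just to the right of a dyadic $p$ with digit sum $\ds(p)+1$ are the points $p+2^{-i}$. Hence $[p,p+2^{-i})$ is good for large $i$.

Next let $y\in(0,1]$, and let $q<y$ be a long truncation of its non-terminating binary expansion, ending in a digit $1$. Let $I(q)$ be the largest dyadic interval with left endpoint $q$. It is also the largest interval $[q,q')$ on whose interior $\ds>\ds(q)$. So the closures of $I(q)$ and $I(h(q))$ contain $y$ and $h(y)$, and both intervals are short. If $y$ is dyadic, they therefore end at $y$ and $h(y)$. Otherwise their closures lie in the interior of one piece and of its image, and the description by digit sums gives $h(I(q))=I(h(q))$. In both cases $I(q)$ is good.

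By compactness, $[0,1)$ is a finite disjoint union of good intervals. After subdividing, we may assume that they are short $4$-adic intervals.

Let $I$ be one of them, with left endpoint $p$ and midpoint $p^*$. There are $M(p)$ cylinders of $\Sigma$ with row interval $I$, and $M(p^*)=2M(p)$. By \eqref{eq:M}, $M'(h(p^*))=2M'(h(p))$, so the two halves of $h(I)$ are $4$-adic. Together they carry $M'(h(p))+M'(h(p^*))=3M(p)$ cylinders of $V$. Summing over $I$ gives $[V]=3[\Sigma]=3$, a contradiction.
\end{proof}

\subsection{Separated rows}
\begin{proof}[\textbf{Proof of Theorem \ref{thm:separated}}]
Both carpets belong to $\mathcal M_{t,v,d}$, so necessity is given by the results of \cite{RYZ} recalled in Section 1.

Separated rows imply the VSC. They also imply that two heights differ by an amount comparable to $m^{-k}$, where $k$ is the length of the common prefix of the row sequences. By Lemma \ref{lem:model}, $E$ is equivalent to $\Sigma_\ba$ with the metric $\max\{n^{-|\omega\wedge\tilde\omega|},m^{-k}\}$. This space does not change when the rows are permuted.

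It remains to treat $\sigma=p/q$ under \eqref{eq:spec}. Since $n^p=m^q$, the space is equivalent to the boundary of the tree whose vertices of level $k$ are the admissible pairs $(x_1\dots x_{pk},\,y_1\dots y_{qk})$, with scale $n^{-pk}$ at level $k$. The \emph{type} of such a vertex is the word $c_1\dots c_{qk}$ defined by $a_{y_i}=a^*_{c_i}$. For any extension $c_1\dots c_{q(k+1)}$ of its type, the vertex has exactly
$$\prod_{pk<i\le p(k+1)}a^*_{c_i}\ \prod_{qk<i\le q(k+1)}M_{c_i}$$
children of that type. For $F$ this number is multiplied by $\lambda^{-p/\sigma}\lambda^q=1$. So a type-preserving isomorphism of the two trees can be built level by level.
\end{proof}

\section{\textbf{Proofs of Theorems \ref{thm:blocks} and \ref{thm:doubling}}}\label{sec:vacant}

In this section $E$ and $F$ are totally disconnected and have vacant rows, and $f:E\to F$ is a bi-Lipschitz bijection. We assume that $\ba'$ is a permutation of $\ba$ and that $\ba$ is independent with $r\ge2$. Let $\SA=\{a_1^*,\dots,a_r^*\}$. We call $a_j$ the \emph{value} of row $j$.

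Let $\SP_k$ be the partition of $E$ into classes of points joined by chains with steps at most $n^{-k}$. These partitions are nested. By \cite{RYZ} (see also \cite[Section 2]{YZ}), each connected component of the union of the rectangles of the rank $k$ approximate squares contains a bounded number of these rectangles. Hence the elements of $\SP_k$ have diameter $O(n^{-k})$. Fix $k_1$ with $mn^{-k_1}\le1/L$. Then, for $U\in\SP_k$, the codings of $U$ and those of $f(U)$ form unions of approximate squares of rank $k+k_1$.

\subsection{Simultaneous preservation of measures}
Let $t=(t_c)_{c\in\SA}$ be positive weights with $\sum_{a_j>0}t_{a_j}=1$. Let $P_t$ be the Bernoulli measure on $\SD^\infty$ which gives each digit in row $j$ the weight $t_{a_j}/a_j$. Let $\mu_t$ be its image on $E$, and define $P_t',\mu_t'$ likewise. Then
\begin{equation}\label{eq:square}
P_t(Q_k(\omega))=\prod_{i\le\ell(k)}t_{a_{y_i}}\Big/\prod_{i\le k}a_{y_i}.
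\end{equation}
The choice $t_c=c/N$ gives $\mu_E$ and $\mu_F$.

\begin{lemma}\label{lem:exact}
For every $H\ge1$ there are arbitrarily large $k$ and $U\in\SP_k$ such that
\begin{equation}\label{eq:exact}
\frac{\mu_t'(f(V))}{\mu_t'(f(U))}=\frac{\mu_t(V)}{\mu_t(U)}
\end{equation}
for all $V\in\SP_{k+H}$ with $V\subset U$ and for all $t$.
\end{lemma}

\begin{proof}
Both sides are rational functions over $\Q$ of the ratios $t_c/t_{a_1^*}$. By independence, any non-zero rational polynomial in the numbers $(a_i^*/a_1^*)^q$, $2\le i\le r$, is a non-zero exponential sum in $q$. So these numbers are algebraically independent for all but countably many real $q$. Fix such a $q$. It suffices to prove \eqref{eq:exact} for the single vector $t$ with $t_c$ proportional to $c^q$.

\medskip
\textit{Step 1. Nearby squares.}

Let $\Lambda$ be a large constant and $z=\pi(\omega)$, with height $y$. Let $b_k=b_k(\omega)$ be the least $b\in\{0,\dots,\ell(k)\}$ such that $[y-\Lambda n^{-k},y+\Lambda n^{-k}]$ lies in the interior of an $m$-adic interval of rank $\ell(k)-b$. Put $b_k=\ell(k)$ if there is no such $b$.

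If $b_k>b$, then the $b-O(1)$ rows following position $\ell(k)-b$ are all $0$ or all $m-1$. So $P_t(b_k>b)$ decays exponentially in $b$, uniformly in $k$. Thus $\int b_k\,dP_t=O(1)$, and $P_t(b_k\le b_*)\ge1/2$ for some constant $b_*$.

By \eqref{eq:square}, the squares of rank $k+O(1)$ within distance $\Lambda n^{-k}$ of $z$ have the same measure as $Q_k(\omega)$ up to a factor $e^{O(1+b_k)}$. This holds for both $\mu_E$ and $\mu_t$.

Let $U\in\SP_k$ contain $z$, and let $Q'$ be a rank $k$ square of $F$ meeting $f(U)$. We claim that
\begin{equation}\label{eq:near}
|\log\mu_F(Q')-\log\mu_E(Q_k(\omega))|=O(1+b_k).
\end{equation}
The upper bound for $\mu_F(Q')$ follows from Lemma \ref{lem:equiv}, since boundedly many squares near $z$ cover $f^{-1}(Q')$. For the lower bound, continue the row word of $Q'$ with two distinct rows alternately. This gives a ball of radius $cn^{-k}$, centered in $Q'$, which meets at most two rank $k$ squares, both with the row word of $Q'$. Its measure is at most $2\mu_F(Q')$, and its preimage contains a square of rank $k+O(1)$ near $z$. This proves \eqref{eq:near}, provided $\Lambda$ was chosen large enough.

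\medskip
\textit{Step 2. The relative entropy grows slowly.}

Let $\omega'$ be the lexicographically least coding of $f(\pi(\omega))$, with rows $y_i'$, and put
$$e_k=\int\sum_{i\le k}\big(\log a_{y_i}-\log a'_{y_i'}\big)\,dP_t(\omega).$$
Integrating \eqref{eq:near} gives $e_{\ell(k)}-e_k=O(1)$. Also $e_{k+1}-e_k=O(1)$. Since $\ell(k)=k/\sigma+O(1)$ and $\sigma<1$, it follows that $e_k=O(\log k)$.

The set $f(U)$ contains $Q_{k+k_1}(\omega')$, and $\mu_t(U)\le e^{O(1+b_k)}P_t(Q_k(\omega))$. So \eqref{eq:square} gives
$$R_k:=\sum_{U\in\SP_k}\mu_t(U)\log\frac{\mu_t(U)}{\mu_t'(f(U))}\le qe_{\ell(k)}-e_k+O(1)=O(\log k).$$
The chain rule gives $R_{k+H}-R_k=\sum_U\mu_t(U)R(U)$, where $R(U)\ge0$ is the relative entropy of the probability vector on the right of \eqref{eq:exact} with respect to the one on the left. Hence $\liminf_k(R_{k+H}-R_k)=0$. So there are arbitrarily large $k$ and sets $U\in\SP_k$, containing a point with $b_k\le b_*$, for which $R(U)$ is arbitrarily small.

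\medskip
\textit{Step 3. For such $U$, the number $R(U)$ takes only finitely many values.}

The sets $U$ and $f(U)$ consist of boundedly many squares of rank $k+H+k_1$. It suffices to show that the ratio of the $P_t$-measures, or $P'_t$-measures, of any two of them lies in a finite set depending on $H$ but not on $k$. In $U$ this follows from \eqref{eq:square}, since the first $\ell(k)-b_*$ rows agree.

In $f(U)$, two row words cut to a suitable length $l=\ell(k)-O(1)$ are equal or consecutive. In the second case they have the form $wj(m-1)^\tau$ and $w(j+1)0^\tau$. If $a'_0=a'_{m-1}$, their values differ in at most one position. If $a'_0\ne a'_{m-1}$ and $\tau>0$, the corresponding rank $k$ squares have $\mu_F$-ratio comparable to $(a'_0/a'_{m-1})^{\min\{\tau,l-k\}}$. By \eqref{eq:near} this ratio is bounded above and below, so $\tau$ is bounded for large $k$. In all cases the values in the full row words differ in boundedly many positions, as required.

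Steps 2 and 3 give sets $U$ with $R(U)=0$, which is \eqref{eq:exact}.
\end{proof}

\subsection{Touching rows}
Suppose now that $a_0a_{m-1}>0$. Call $c\in\SA$ \emph{inner} if $c\notin\{a_0,a_{m-1}\}$.

\begin{lemma}\label{lem:adjacent}
Let $a_j$ and $a_{j+1}$ be non-zero and distinct.

(i) Suppose $a_0\ne a_{m-1}$. Then, after reflecting $F$ if necessary, $a_0'=a_0$ and $a'_{m-1}=a_{m-1}$. Moreover there is $j'$ with $a'_{j'}a'_{j'+1}>0$ such that $a'_{j'}=a_j$ if $a_j$ is inner, and $a'_{j'+1}=a_{j+1}$ if $a_{j+1}$ is inner.

(ii) Suppose $a_0=a_{m-1}$ and both $a_j$ and $a_{j+1}$ are inner. Then $a'_0=a'_{m-1}=a_0$, and $\{a'_{j'},a'_{j'+1}\}=\{a_j,a_{j+1}\}$ for some $j'$.
\end{lemma}

\begin{proof}
Call $\Theta\subset\SA$ \emph{admissible} if it omits $a_0$ or $a_{m-1}$. For a row word or sequence $w$, let $|w|_\Theta$ count its letters with value in $\Theta$. For a set $W$ of row words, let $v_\Theta(W)=\min_{w\in W}|w|_\Theta$. For a clopen subset $V$ of $E$ or $F$, let $v_\Theta(V)$ be the same minimum over the row sequences of all codings of its points.

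Take $k$ and $U$ from Lemma \ref{lem:exact}, with $H$ specified below. Choose $t_c$ proportional to $\varepsilon$ on $\Theta$ and to $1$ off $\Theta$. Then $\mu_t(V)\asymp\varepsilon^{v_\Theta(V)}$ as $\varepsilon\to0$, and likewise in $F$. So \eqref{eq:exact} gives integers $\kappa_\Theta$ with
\begin{equation}\label{eq:val}
v_\Theta(f(V))=v_\Theta(V)+\kappa_\Theta
\end{equation}
for every non-empty union $V\subset U$ of elements of $\SP_{k+H}$.

Let $Q\subset U$ be a square of rank $k+k_1$, with row word $w$. Choose $i_0$ such that the elements of $\SP_{k+i_0}$ have diameter less than $m^{-|w|-3}$. Choose $l_0$ minimal with $m^{-l_0}\le n^{-k-i_0}/L$. Choose $H\ge i_0$ such that the images of the elements of $\SP_{k+H}$ have diameter less than $m^{-l_0-3}$. Both $i_0$ and $H$ can be fixed independently of $k$, before Lemma \ref{lem:exact} is applied.

\medskip
\textit{Step 1. The neighborhood of a contact and its image.}

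Take two points of $Q$ with the same first $|w|$ digits and with row sequences $wj(m-1)^\infty$ and $w(j+1)0^\infty$. Their distance is at most $n^{-|w|}$. So for large $k$ they lie in one set $V\in\SP_{k+H}$. Let $V_0\in\SP_{k+i_0}$ contain $V$. Every row sequence in $V_0$ begins with $wj(m-1)^2$ or $w(j+1)0^2$. Thus, for admissible $\Theta$,
$$v_\Theta(V)=v_\Theta(V_0)=|w|_\Theta+\phi_j(\Theta),$$
where
$$\phi_j(\Theta)=\begin{cases}\mathbf 1_\Theta(a_j),&a_0\in\Theta,\\ \mathbf 1_\Theta(a_{j+1}),&a_{m-1}\in\Theta,\\ \min\{\mathbf 1_\Theta(a_j),\mathbf 1_\Theta(a_{j+1})\},&\text{otherwise.}\end{cases}$$

For $l_0\le l\le l_0+3$, let $W_l$ be the set of row words of length $l$ of the codings of points of $f(V)$. It consists of one word or of two consecutive words. Keep the first $l$ digits of such a coding and continue with rows whose values lie outside $\Theta$. The point moves by at most $m^{-l_0}$, so it stays in $f(V_0)$. Therefore $v_\Theta(f(V))\ge v_\Theta(W_l)\ge v_\Theta(f(V_0))$, and \eqref{eq:val} yields
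\begin{equation}\label{eq:W}
v_\Theta(W_l)=|w|_\Theta+\phi_j(\Theta)+\kappa_\Theta\qquad(l_0\le l\le l_0+3).
\end{equation}
The right side does not depend on $l$. Taking $\Theta=\SA\setminus\{a_0\}$ shows that some word of $W_{l_0+3}$ ends with three letters of value $a_0$. Likewise some word ends with three letters of value $a_{m-1}$.

\medskip
\textit{Step 2. Eliminating the constants.}

For an admissible pair $\{c,c'\}$ of distinct values and a function $\psi$ of $\Theta$, put
$$\Delta_{c,c'}\psi=\psi(\{c,c'\})-\psi(\{c\})-\psi(\{c'\}).$$
This vanishes for $\psi(\Theta)=|w|_\Theta$, and it is non-negative for any minimum of such functions.

We claim that $\Delta_{c,c'}\kappa\ge0$. Suppose that $a_{m-1}\notin\{c,c'\}$; the other case is symmetric. Choose a non-vacant row $e$ such that row $e+1$ is vacant. Let $V^*\in\SP_{k+H}$ contain a point of $Q$ with row sequence $we(m-1)^\infty$. All row sequences in $V^*$ begin with $we$, so $v_\Theta(V^*)=|we|_\Theta$ for $\Theta\subset\{c,c'\}$. By \eqref{eq:val}, $\Delta_{c,c'}\kappa=\Delta_{c,c'}v(f(V^*))\ge0$. Now \eqref{eq:W} gives
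\begin{equation}\label{eq:Delta}
\Delta_{c,c'}v(W_l)\ge\Delta_{c,c'}\phi_j.
\end{equation}

\medskip
\textit{Step 3. Conclusion.}

(i) By Step 1, $W_{l_0+3}$ has two words, which differ in each of their last three letters. So they are $w'j'(m-1)^\tau$ and $w'(j'+1)0^\tau$ with $\tau\ge2$, and $\{a'_0,a'_{m-1}\}=\{a_0,a_{m-1}\}$. Reflect $F$ if necessary so that $a_0'=a_0$. Then
\begin{equation}\label{eq:phi}
v_\Theta(W_{l_0+3})=|w'|_\Theta+\phi'_{j'}(\Theta),
\end{equation}
where $\phi'$ is defined from $\ba'$ as $\phi$ is from $\ba$. For inner $c$, the number $\Delta_{a_0,c}\phi_j$ is $1$ if $a_j=c\ne a_{j+1}$ and is $0$ otherwise. The same rule holds for $\phi'_{j'}$. So \eqref{eq:Delta} gives $a'_{j'}=a_j$ when $a_j$ is inner. The pair $\{a_{m-1},c\}$ treats $a_{j+1}$ in the same way.

(ii) Take $\{c,c'\}=\{a_j,a_{j+1}\}$, so that $\Delta_{c,c'}\phi_j=1$. By \eqref{eq:Delta}, $W_{l_0}$ has two words. Hence $W_{l_0+3}$ again has the above form, now with $\tau\ge3$, and the rows of $F$ are not separated. The measure $\mu_F$ is doubling by Lemma \ref{lem:equiv}, so $a'_0=a'_{m-1}$. This value is $a_0$ by Step 1. Thus \eqref{eq:phi} holds and $\Delta_{c,c'}\phi'_{j'}\ge1$, which forces $\{a'_{j'},a'_{j'+1}\}=\{c,c'\}$.
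\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:doubling}}]
This is Lemma \ref{lem:adjacent}(ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:blocks}}]
Suppose $E\sim F$. As $a_0\ne a_{m-1}$ and the rows of $E$ are not separated, $\mu_E$ is not doubling. By Lemma \ref{lem:equiv}, neither is $\mu_F$. So $\ba'$ is a permutation of $\ba$ by \cite[Theorem 1.4]{RXZ}, and Lemma \ref{lem:adjacent}(i) applies to $f$ and $f^{-1}$. Arrange that $a_0'=a_0$ and $a'_{m-1}=a_{m-1}$.

Let $(c,c')=(a_j,a_{j+1})$ be a pair of adjacent non-zero terms. Since the non-zero terms are distinct and some row is vacant, at least one of $c,c'$ is inner. If both are, the pair occurs in $\ba'$ by the lemma.

If only $c'$ is inner, then $c=a_0$, and $\ba'$ contains an adjacent pair $(c'',c')$ with $c''\notin\{0,a_{m-1}\}$. Were $c''$ inner, this pair would also occur in $\ba$, which is impossible. So $c''=a_0$. The case where only $c$ is inner is symmetric. Exchanging $E$ and $F$, we see that $\ba$ and $\ba'$ have the same adjacent pairs, and hence the same blocks.

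Conversely, assume the stated conditions and the VSC. The value-preserving bijection between the non-vacant rows fixes $0$ and $m-1$, and it preserves ordered adjacency in both directions. It induces a bijection $\Sigma_\ba\to\Sigma_{\ba'}$ which preserves lengths of common prefixes.

Consider two row sequences which first differ at position $k$. If the differing rows are not adjacent, the heights differ by an amount comparable to $m^{-k}$. If they are adjacent, the difference is comparable to $m^{-i}+m^{-i'}$. Here $i>k$ is the first position at which the lower sequence is not $m-1$, and $i'>k$ is the first at which the upper sequence is not $0$, with $m^{-\infty}=0$. The bijection preserves all these data, so it is bi-Lipschitz. Lemma \ref{lem:model} gives $E\sim F$.
\end{proof}

\end{document}
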